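# A Short Proof of Greenblatt's Local Resolution of Singularities Theorem, with Applications

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

To estimate an integral involving a real-analytic function, one often changes variables until the function becomes a monomial, keeping track of Jacobians and cutoff functions along the way. Hironaka's theorem [H] provides such coordinates, at the price of a long proof. In [G1], Greenblatt gave an elementary proof of a local substitute, in which a cutoff function is split into finitely many pieces and each piece receives its own explicit one-to-one coordinate change.

This paper gives a much shorter proof of his theorem, with all of its conclusions. The tools are basic properties of analytic functions, the implicit function theorem, and a partition of unity on a circle. No form of resolution of singularities is assumed. Earlier proofs, and what we take from them, are discussed at the end of this section.

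We also recover the two applications given in [G1]. The first describes which powers of a family of analytic functions are integrable.

**Theorem 1.1:** *Let $f_1,\dots,f_L$ be real-analytic on an open set $V\subset\mathbf R^n$ containing a compact set $K$, with no $f_l$ vanishing identically near a point of $K$. Then there are an open set $V'$ with $K\subset V'\subset V$, and a finite system of inequalities $\sum_l s_{jl}\epsilon_l<t_j$ with integers $s_{jl}\ge0$ and $t_j>0$, having the following property. For every open $O$ with $K\subset O\subset V'$, the integral $\int_O\prod_l|f_l|^{-\epsilon_l}$ is finite exactly when the real numbers $\epsilon_l$ satisfy the system.*

The second is due to Łojasiewicz [L].

**Łojasiewicz Inequality:** *Let $f_1,f_2$ be real-analytic on an open set $V$ containing a compact set $K$, and suppose every zero of $f_2$ is a zero of $f_1$. Then $|f_2|\ge C|f_1|^\mu$ on a neighborhood of $K$, for some $C,\mu>0$.*

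The statement of the Main Theorem requires some terminology. Throughout, $E=(0,\infty)^n$, a *cube* is a set $(-\epsilon,\epsilon)^n$, and a *reflection* changes the sign of one coordinate.

**Definition:** A function is *normal* on an open set if it equals $c(x)x^\alpha$ there, where $x^\alpha$ is a monomial and $c$ is real-analytic with no zeros. A germ at the origin is normal if it has a normal representative.

**Definition:** A *bump function in $U$* is a nonnegative $\phi\in C_c^\infty(U)$ with $\phi(0)>0$. A *quasibump function* is a bounded nonnegative function on $E$, with bounded support, of the form
$$a(x)\prod_l b_l\Big(c_l(x)\frac{p_l(x)}{q_l(x)}\Big).$$
The product is finite, $a\in C^\infty(\bar E)$, the $p_l$ and $q_l$ are monomials, and the $c_l$ are real-analytic and nonvanishing near the support. The $b_l\in C^\infty(\mathbf R)$ are nonnegative, equal to $1$ on $(-\infty,\tau_0)$ and to $0$ on $(\tau_1,\infty)$, for some $0<\tau_0<\tau_1$.

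The restriction of a bump function to $E$ is a quasibump function: take $p_l=q_l=1$ and let $c_l$ be a small positive constant. These are the only quasibump functions we will need.

**Definition:** An *invertible monomial map* is a map $x\mapsto(x^{\alpha_1},\dots,x^{\alpha_n})$ with linearly independent exponents $\alpha_i\in\mathbf Z_{\ge0}^n$. A *quasi-translation* adds to one coordinate a real-analytic function of the other coordinates, and leaves those unchanged.

**Main Theorem** ([G1])**:** *Let $f$ be real-analytic near the origin of $\mathbf R^n$, with nonzero germ there. Then the origin has a neighborhood $U$ such that every bump function $\phi$ in $U$ agrees almost everywhere with a finite sum $\sum_i\phi_i$ of nonnegative functions as follows. Each $\operatorname{supp}\phi_i$ contains the origin and lies in one closed orthant, and for each $i$:*

*(1) There are bounded open sets $D_i^0=\{\phi_i>0\},D_i^1,\dots,D_i^{k_i}$ and real-analytic diffeomorphisms $g_i^j:D_i^j\to D_i^{j-1}$, all of them reflections, translations, invertible monomial maps or quasi-translations. Each $g_i^j$ extends to an open set $N_i^j\supset\overline{D_i^j}$ and maps it into $N_i^{j-1}$, where $N_i^0=U$.*

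*(2) The set $D_i^{k_i}$ lies in $E$. With $\Psi_i=g_i^1\circ\dots\circ g_i^{k_i}$, the function $\Phi_i=\chi_{D_i^{k_i}}\cdot(\phi_i\circ\Psi_i)$ is a quasibump function.*

*(3) The origin belongs to $N_i^{k_i}$ and is fixed by $\Psi_i$.*

*(4) The function $f\circ\Psi_i$, the Jacobian $\det\Psi_i'$, and the components of $\Psi_i$ are all normal on $N_i^{k_i}$.*

The exclusion of the zero germ is tacit in [G1]. Our proof also shows that each $\Phi_i$ can be taken to be the restriction of a bump function to $E$.

**Corollary to the Main Theorem:** *Given finitely many such functions $f_1,\dots,f_L$, one choice of $U$, of the $\phi_i$ and of the $g_i^j$ serves for all of them.*

The proof in [G1] cuts a neighborhood of the origin into regions attached to the faces of the Newton polyhedron. It straightens these regions by triangulating cones, and reassembles the cutoffs with a localization lemma. Greenblatt later simplified the method and extended it to all local fields of characteristic zero [G2]. That paper already obtains smooth cutoffs from codimension-two blow-ups, and it contains the simplest earlier proof we know of a statement with such a partition of unity. It still needs the Newton polyhedron regions, estimates on them, and a combinatorial algorithm for ordering monomials. None of these appears below. Other elementary treatments of local resolution include [Su] and [CGP].

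Our way of lowering the order of a function comes from Bierstone and Milman [BM, Section 4], in the form given by Rolin, Speissegger and Wilkie [RSW, Section 2]; see also [RS]. The three kinds of substitution in Section 2 are taken from these papers. So is the scheme of Section 3: remove the second coefficient, prepare the others by induction on the dimension, and examine the charts of a blow-up. Three changes shorten that scheme and make it yield the whole Main Theorem.

First, the induction on dimension is applied to a single sum of even powers of the coefficients. This replaces the step in which powers of the coefficients and all their differences are made normal, as well as the lemma that then orders their exponents. The sum is a real-variable stand-in for the classical coefficient ideal.

Second, functions are transformed as coefficients of $n$-forms, a familiar convention in integration. The Jacobian is then part of the object being resolved, and injectivity of the coordinate changes follows at the end from the chain rule. No exceptional divisors or critical variables have to be carried through the induction; compare [Gu, Section 3.1].

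Third, no tree of substitutions is constructed. One lemma on partitions of unity shows that a counterexample remains a counterexample in at least one chart of any substitution. After that, the proof concerns one germ at a time, and we show that a minimal counterexample cannot exist. Following a single branch in this way is in the spirit of Zariski's local uniformization [Z], although no valuations are used.

## 2. Setting up the proof of the Main Theorem: a partition lemma; reduction to germs

All germs are real-analytic germs at the origin. We begin with a standard fact, also used in [BM] and [G1].

**Lemma 2.1:** *If a finite product of real-analytic functions on a cube $Q$ is normal on $Q$, then so is every factor. Consequently the factors of a normal germ are normal.*

**Proof:** Induct on the degree of the monomial. If the degree is zero, no factor has a zero. If $x_i$ divides the monomial, the product vanishes on the connected set $Q\cap\{x_i=0\}$, so by the identity theorem some factor vanishes there. That factor is $x_i$ times an analytic function on $Q$, and we cancel $x_i$. ∎

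For an analytic map $g$ between open subsets of $\mathbf R^n$, a function $F$, and a nonnegative function $\beta$, write
$$g^\#F=(F\circ g)\det g',\qquad (g_*\beta)(x)=\sum_{g(z)=x}\beta(z).$$
Then $(g\circ\tilde g)^\#=\tilde g^\#g^\#$ and $(g\circ\tilde g)_*=g_*\tilde g_*$. The operation $g_*$ is additive. It also respects equality almost everywhere, because $g$ takes null sets to null sets.

**Definition:** A *move* is a family of maps of one of the following three types. Every map fixes the origin and changes only the coordinate indicated.

- **(T)** A single quasi-translation $x_i\mapsto x_i+r$, where $r(0)=0$.
- **(P)** For an index $i$ and an even integer $\nu\ge2$, the two maps $g_\pm:x_i\mapsto\pm x_i^\nu$.
- **(B)** For indices $i\ne j$, the maps $g_\lambda:x_j\mapsto x_i(x_j+\lambda)$ for $\lambda\in\mathbf R$, together with $g_\infty:x_i\mapsto x_ix_j$.

The next lemma is the only place where a partition of unity is constructed.

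**Lemma 2.2:** *Let $M$ be a move, and for each $g\in M$ let $U_g$ be a neighborhood of the origin. Then the origin has a neighborhood $U$ such that every bump function $\phi$ in $U$ agrees almost everywhere with a sum $\sum g_*\phi_g$ over finitely many $g\in M$, where $\phi_g$ is a bump function in $U_g$.*

**Proof:** We may assume that $U_g=(-\epsilon_g,\epsilon_g)^n$, with $\epsilon_g<1$, and that it lies in the domain of $g$.

For (T), take $U=g(U_g)$ and $\phi_g=\phi\circ g$.

For (P), let $\epsilon=\min(\epsilon_+,\epsilon_-)$. Take $U=(-\epsilon^\nu,\epsilon^\nu)^n$ and $\phi_\pm=\frac12\,\phi\circ g_\pm$. This works because a point with $x_i\neq0$ has two preimages under one of the maps $g_\pm$ and none under the other.

For (B), the arcs
$$I_\lambda=\{s:|s-\lambda|<\epsilon_\lambda\},\qquad I_\infty=\{s:|1/s|<\epsilon_\infty\}$$
cover the circle $\mathbf R\cup\{\infty\}$. Take a finite subcover, indexed by $\Lambda$. For $\lambda\in\Lambda$ choose nonnegative $\rho_\lambda\in C_c^\infty(I_\lambda)$, with $\rho_\lambda(\lambda)>0$, whose sum is positive everywhere. After dividing by the sum, we have $\sum\rho_\lambda=1$. Let $U=\bigcap_{\lambda\in\Lambda}U_{g_\lambda}$, and for the indices in $\Lambda$ put
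$$\phi_\lambda(z)=\phi(g_\lambda(z))\,\rho_\lambda(z_j+\lambda),\qquad \phi_\infty(z)=\phi(g_\infty(z))\,\rho_\infty(1/z_i).$$
These functions are smooth, nonnegative, and positive at $0$. The second factor confines the coordinate changed by $g_\lambda$ to a compact subset of $(-\epsilon_\lambda,\epsilon_\lambda)$, and the first factor does the same for the other coordinates. So $\phi_\lambda$ is a bump function in $U_{g_\lambda}$.

If $x_ix_j\ne0$, then $x$ has exactly one preimage under $g_\lambda$, and $(g_\lambda)_*\phi_\lambda(x)=\phi(x)\rho_\lambda(x_j/x_i)$. Summing over $\Lambda$ gives $\phi(x)$. ∎

**Definition:** Let $F$ be real-analytic on an open set $V\ni0$. A *chart for $F$* is a map $\Psi:Q\to V$ on a cube $Q$ such that $\Psi$ is a finite composition of reflections and maps belonging to moves, and $\Psi^\#F$ is normal on $Q$. We call $F$ *resolvable* if the origin has a neighborhood $U\subset V$ such that every bump function $\phi$ in $U$ is a finite sum
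$$\phi=\sum_i(\Psi_i)_*(\chi_E\beta_i)\quad\text{a.e.},\tag{2.1}$$
where $\Psi_i:Q_i\to V$ is a chart for $F$ and $\beta_i$ is a bump function in $Q_i$. A germ is *bad* if it has a representative that is not resolvable.

**Definition:** A set $\mathcal B$ of germs is *persistent* if, for every $F\in\mathcal B$, every move contains a map $g$ with $g^\#F\in\mathcal B$.

**Lemma 2.3:** *The set of bad germs is persistent and contains no normal germ.*

**Proof:** Let $F$ be analytic on $V$. If its germ is normal, let $U\subset V$ be a cube on which $F$ is normal. The $2^n$ sign changes $\sigma:U\to V$ are charts for $F$, and $\phi=\sum_\sigma\sigma_*(\chi_E\cdot(\phi\circ\sigma))$ almost everywhere. So $F$ is resolvable.

For persistence, suppose $M$ is a move such that none of the germs $g^\#F$, $g\in M$, is bad. Then each function $g^\#F$ on $g^{-1}(V)$ is resolvable, with some neighborhood $U_g$. Apply Lemma 2.2, and expand each $\phi_g$ in the form (2.1). If $\Psi$ is a chart for $g^\#F$, then $g\circ\Psi$ is a chart for $F$. Hence $\phi=\sum g_*\phi_g$ has the form (2.1), and $F$ is resolvable. This holds for every representative, so the germ of $F$ is not bad. ∎

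The Main Theorem now reduces to a statement involving neither domains nor cutoffs.

**Theorem 2.4:** *A persistent set that contains a nonzero germ contains a normal germ.*

**Proof that Theorem 2.4 implies the Main Theorem and its corollary:** By Lemma 2.3 and Theorem 2.4, no nonzero germ is bad. So $F=x_1\cdots x_nf$ is resolvable; for the corollary, take $f=f_1\cdots f_L$. Let $U$ be an open neighborhood as in the definition, and let $\phi_i$ be the $i$th term of (2.1). We fix $i$ and omit it from the other notation.

The function $\Psi^\#F$ is the product of the components of $\Psi$, the function $f\circ\Psi$, and $\det\Psi'$. By Lemma 2.1, all of these are normal on $Q$, as are the $f_l\circ\Psi$ in the corollary.

Split the maps composing $\Psi$ so that $\Psi=g^1\circ\dots\circ g^k$, where each $g^j$ is a reflection, a translation, a quasi-translation, or one of the invertible monomial maps
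$$x_q\mapsto x_px_q,\qquad x_p\mapsto x_p^\nu.\tag{2.2}$$
Let $W^k=Q\cap E$ and $W^{j-1}=g^j(W^j)$. These sets are connected. Since $\det\Psi'$ has no zero on $W^k$, the chain rule shows that $\det(g^j)'$ has no zero on $W^j$. For a map (2.2), this forces $x_p$ to have a constant nonzero sign on $W^j$, so the map is injective there. The other maps are injective on their whole domains. By the inverse function theorem, the $W^j$ are open and each $g^j:W^j\to W^{j-1}$ is an analytic diffeomorphism.

Let $D^k=E\cap\{\beta>0\}$ and $D^{j-1}=g^j(D^j)$. Then $D^j$ is an open subset of $W^j$, we have $D^0=\{\phi_i>0\}$, and
$$\chi_{D^k}\cdot(\phi_i\circ\Psi)=\chi_E\beta.$$
This proves (2).

The set $\overline{D^k}$ is a compact subset of $Q$, and it contains $0$ because $\beta(0)>0$. Hence the sets $\overline{D^{j-1}}=g^j(\overline{D^j})$ are compact, and $0=\Psi(0)\in\overline{D^0}=\operatorname{supp}\phi_i$. The components of $\Psi$ have constant signs on $W^k$, so this support lies in a closed orthant.

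Finally, $\phi\ge\phi_i>0$ almost everywhere on the open set $D^0$, so $\overline{D^0}\subset\operatorname{supp}\phi\subset U$. Put $N^0=U$ and $N^j=(g^j)^{-1}(N^{j-1})$, and then replace $N^k$ by $N^k\cap Q$. By induction on $j$, the set $N^j$ is open and contains $\overline{D^j}$. This gives (1) and (3), and (4) holds because $N^k\subset Q$. ∎

## 3. Lowering the order; the proof of Theorem 2.4

We induct on $n$. For $n=1$, every nonzero germ is normal. So let $n\ge2$, assume the theorem in $n-1$ variables, and write points of $\mathbf R^n$ as $(x,y)$ with $x\in\mathbf R^{n-1}$. Suppose, for a contradiction, that $\mathcal B$ is persistent and contains a nonzero germ but no normal germ.

Below, $\psi$ denotes a finite composition of maps belonging to moves in the variables $x$, and $\bar\psi(x,y)=(\psi(x),y)$.

**Lemma 3.1:** *If $F\in\mathcal B$ and $H(x)$ is a nonzero germ, then there is a $\psi$ such that $\bar\psi^\#F\in\mathcal B$ and $\psi^\#H$ is normal.*

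**Proof:** A move in $x$ is also a move in $(x,y)$. Therefore $\{\psi^\#H:\bar\psi^\#F\in\mathcal B\}$ is a persistent set in $n-1$ variables. It contains $H$, so it contains a normal germ. ∎

**Step 1: Minimizing the order.** By the *order* of a germ $G(x,y)$ we mean the order of vanishing of $G(0,y)$ at $y=0$.

Take a nonzero $F\in\mathcal B$, and a point $(v,1)$ at which the lowest homogeneous part of $F$ is nonzero. The moves $x_i\mapsto x_i+v_iy$, of type (T), turn $F$ into the germ $F(x+vy,y)\in\mathcal B$, which has finite order. Hence there is a least integer $d\geq0$ such that $\mathcal B$ contains a product $h(x)G(x,y)$ with $h$ a nonzero germ and $G$ of order $d$.

We may assume that in this product
$$G=u(x,y)\,y^d+\sum_{k=2}^d a_k(x)\,y^{d-k},\qquad u(0)\ne0.\tag{3.1}$$
For $d=0$ this is automatic. For $d\ge1$, the implicit function theorem gives an analytic $r(x)$ with $r(0)=0$ and $\partial_y^{d-1}G(x,r(x))=0$. The move $y\mapsto y+r(x)$ has Jacobian $1$, changes neither $h$ nor $G(0,y)$, and removes the coefficient of $y^{d-1}$.

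**Step 2: Preparing the coefficients.** Let $\nu=2\cdot d!$, and attach to any germ of the form (3.1) the germ
$$A(x)=\sum_{k=2}^d a_k(x)^{\nu/k}.$$
All the exponents are even, so
$$|a_k|\le A^{k/\nu}.\tag{3.2}$$
Note that $\bar\psi^\#(hG)=(\psi^\#h)(G\circ\bar\psi)$, and that $G\circ\bar\psi$ again has the form (3.1), with $A\circ\psi$ in place of $A$.

If $A$ were the zero germ, then $G=uy^d$, and Lemma 3.1 with $F=hG$ and $H=h$ would produce a normal germ in $\mathcal B$. So $A$ is nonzero, and in particular $d\ge2$.

Apply Lemma 3.1 with $F=hG$ and $H=hA$. The product $(\psi^\#h)(A\circ\psi)=\psi^\#H$ is normal, so both factors are normal by Lemma 2.1. We may therefore assume that $h$ and $A$ are normal.

Next apply persistence to the moves $x_i\mapsto\pm x_i^\nu$ for $i=1,\dots,n-1$ in turn. Whichever signs occur, we arrive at a product satisfying
$$hG\in\mathcal B,\qquad h(x)\text{ is normal},\qquad G\text{ has the form (3.1)},\qquad A=c\,m^\nu,\tag{3.3}$$
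where $c(0)\neq0$ and $m$ is a monomial in $x$. Among all products satisfying (3.3), choose one for which $m$ has least degree.

**Step 3: One blow-up.** If $m=1$, then some $a_k(0)\neq0$, so $G$ has order less than $d$. This contradicts the choice of $d$. Hence some $x_i$ divides $m$. By (3.2) we have $|a_k|\le C|x_i|^k$ near the origin, and expanding in powers of $x_i$ shows that $a_k=x_i^kb_k$ with $b_k(x)$ analytic.

By persistence, the move (B) in the variables $x_i,y$ contains a map $g=g_\lambda$ with $g^\#(hG)\in\mathcal B$. We rule out every value of $\lambda$.

If $\lambda=\infty$, then $g$ is $x_i\mapsto x_iy$, and
$$g^\#(hG)=(h\circ g)\,y^{d+1}\Big(u\circ g+\sum_{k=2}^d x_i^k\,(b_k\circ g)\Big).$$
The germ $h\circ g$ is normal, and the last factor equals $u(0)\ne0$ at the origin. So $\mathcal B$ contains a normal germ, contrary to assumption.

If $\lambda\in\mathbf R$, then $g$ is $y\mapsto x_i(y+\lambda)$, and $g^\#(hG)=(x_i^{d+1}h)\,G_\lambda$, where
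$$G_\lambda=(u\circ g)\,(y+\lambda)^d+\sum_{k=2}^d b_k(x)\,(y+\lambda)^{d-k}.$$

For $\lambda=0$, this product satisfies (3.3), with $\sum_k b_k^{\nu/k}=c\,(m/x_i)^\nu$. That contradicts the choice of $m$.

For $\lambda\ne0$, observe that $g(0,y)=0$ for all $y$. Thus $G_\lambda(0,y)$ is $u(0)(y+\lambda)^d$ plus a polynomial of degree at most $d-2$. Its coefficient of $y^{d-1}$ is $d\lambda u(0)\neq0$, so $G_\lambda$ has order less than $d$. That contradicts the choice of $d$.

This proves Theorem 2.4, and with it the Main Theorem and its corollary. ∎

## 4. Deducing Theorem 1.1 and the Łojasiewicz inequality

These deductions follow the lines of [G1, Section 5]. The first is shortened by the fact that our cutoffs are positive at the origin.

Let $f_1,\dots,f_L$ be as in Theorem 1.1. At each $p\in K$, apply the corollary in the form (2.1), in coordinates centered at $p$, to a bump function $\phi^p$ supported in $V$ with $\phi^p(p)>1$. Finitely many of the sets $\{\phi^p>1\}$ cover $K$. Let $V'$ be their union.

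We obtain finitely many maps $\Psi_i:Q_i\to V$, injective on $Q_i\cap E$ and with $\Psi_i(0)\in K$, and bump functions $\beta_i$ in $Q_i$, such that
$$\sum_i(\Psi_i)_*(\chi_E\beta_i)\ge1\quad\text{a.e. on }V'.\tag{4.1}$$
On $Q_i$, up to nonvanishing analytic factors, $f_l\circ\Psi_i$ is a monomial $\prod_kz_k^{s_{ikl}}$ and $\det\Psi_i'$ is a monomial $\prod_kz_k^{t_{ik}}$.

**Proof of Theorem 1.1:** The required system is
$$\sum_l s_{ikl}\,\epsilon_l<t_{ik}+1\quad\text{for all }i,k.\tag{4.2}$$
Let $w=\prod_l|f_l|^{-\epsilon_l}$. On $E\cap\operatorname{supp}\beta_i$, the function $w_i=(w\circ\Psi_i)|\det\Psi_i'|$ is comparable to $\prod_kz_k^{\,t_{ik}-\sum_ls_{ikl}\epsilon_l}$. If (4.2) holds, then (4.1) and a change of variables give
$$\int_Ow\le\sum_i\int_{E\cap Q_i}\beta_iw_i<\infty.$$
Suppose instead that (4.2) fails for some $i$ and $k$. For small $\eta$, the set $(0,\eta)^n$ lies in $\operatorname{supp}\beta_i$, and $\Psi_i$ maps it injectively into $O$. Hence $\int_Ow\ge\int_{(0,\eta)^n}w_i=\infty$. ∎

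**Proof of the Łojasiewicz inequality:** The inequality is trivial on components of $V$ where $f_1$ vanishes identically, so we discard them. Neither function vanishes identically on any remaining component, and the construction above applies with $L=2$.

If $s_{ik2}>0$, then $s_{ik1}>0$. Otherwise a point of $Q_i$ whose only vanishing coordinate is $z_k$ would map to a zero of $f_2$ that is not a zero of $f_1$. So some $\mu>0$ satisfies $\mu s_{ik1}\ge s_{ik2}$ for all $i$ and $k$.

It follows that $|f_2|\ge C|f_1|^\mu$ on the compact set $\bigcup_i\Psi_i(\operatorname{supp}\beta_i)$, for some $C>0$. By (4.1), this set contains almost every point of the open set $V'$, and hence all of $V'$. ∎
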